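# Familywise Error Control for Cyclic Shift Testing of Recurrent Genomic Aberrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cyclic shift testing locates recurrent genomic aberrations by rotating each sample independently along the genome. Walter, Wright and Nobel justified the test for a fixed number of Markov samples containing no aberration. In practice the samples are numerous and need not be Markov, aberrations are present, and the test is repeated after each finding is peeled away. We prove a non-asymptotic bound on the familywise error rate in this setting. The null samples may be any independent stationary $\beta$-mixing sequences, with no condition on their marginal distributions, and the peeled regions may be chosen from the data. With $m$ markers and mixing coefficients of order $h^{-\gamma}$, the error rate is asymptotically controlled for nearly $m^\gamma$ samples, and this exponent cannot be improved. We also give conditions under which the test is not conservative and peeling prevents strong aberrations from masking weak ones. Stationarity and ergodicity alone do not make the test valid, even for two samples.

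## 1 Introduction

Studies of DNA copy number and methylation record, for each of $n$ samples, a serially correlated sequence of measurements at $m$ markers. Markers at which many samples are altered together must be distinguished from chance overlaps of sporadic alterations. The DiNAMIC procedure of Walter, Nobel and Wright (2011) does this by comparing the largest column sum of the data with the values obtained after each sample is rotated by an independent random amount. A significant peak is then removed, or *peeled*, and the search is repeated.

Walter, Wright and Nobel (2014) showed that the resulting $p$-value is asymptotically valid. Their theorem covers every statistic that is invariant under a common shift. It assumes that $n$ is fixed, that the rows are Markov chains satisfying a positivity condition, and that no marker is aberrant. Three questions remain.

1. Is the test valid for all stationary ergodic rows, which is the null hypothesis those authors formulate?
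2. How large may $n$ be?
3. Can the declared markers be trusted when true aberrations are present and are peeled one after another?

We address these questions for statistics that are maxima of sums across samples. Our principal result bounds the familywise error rate in terms of $m$, the size of the peeled region, and the sum of the mixing coefficients of the rows. It requires no moments, no Markov property and no common distribution for the rows. Counterexamples show that the permitted sample size is essentially the largest possible, and that ergodicity cannot replace mixing.

The difficulty is that every rotated row has a seam where its two ends meet. When $n$ is large, every column of a rotated matrix is close to many seams, and a total variation argument pays for each one. We show that, for maxima of sums, the cost depends only on the *fraction* of rows disturbed in a column.

Section 2 describes the procedure, states the results and relates them to earlier work. Section 3 treats peeling and some statistics and designs met in genomic data. The principal result is proved in Section 4, and the remaining proofs are in the Appendix.

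## 2 Validity of Cyclic Shift Permutation

### 2.1 Data Matrix

The data form an $n\times m$ matrix $X$, with $m\ge3$ and entries in a standard Borel space. Markers are indexed by $\Lambda=\{0,\dots,m-1\}$, with addition modulo $m$. For $v=1,\dots,V$, fix measurable real-valued scores $f_{1v},\dots,f_{nv}$ and a nondecreasing function $g_v$. Define
$$
S_{jv}(X)=\sum_{i=1}^n f_{iv}(X_{ij}),\qquad s_j(X)=\max_v g_v(S_{jv}(X)),\qquad T(X)=\max_j s_j(X),
$$
and put $M=mV$. The maximum column sum is the case in which $V=1$ and all of these functions are the identity.

### 2.2 Cyclic Shift Testing

For $u\in\Lambda^n$ let $\sigma_uX$ have entries $X_{i,j+u_i}$. Throughout, $u$ is uniform on $\Lambda^n$ and independent of the data.

For a proper subset $P$ of $\Lambda$, the *peeled matrix* $X^P$ agrees with $X$ outside the columns in $P$. For $j\in P$ its $(i,j)$ entry is $X_{i,J_{ij}}$, where the $J_{ij}$ are independent and uniform on $\Lambda\setminus P$.

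Given $P$, the $p$-value of a marker $j$ is computed from $N$ independent copies of $\sigma_u(X^P)$, each with its own $u$ and $J$:
$$
p_j=\frac{1+\#\{\text{copies with } T\ge s_j(X)\}}{N+1}.
$$
The *single-step procedure* takes $P=\emptyset$ and declares every marker with $p_j\le\alpha$. The iterated version is as follows.

**Cyclic shift procedure with peeling**

1. Set $P=\emptyset$.
2. Let $j$ maximize $s_j(X)$ over $j\notin P$, and compute $p_j$ from fresh copies.
3. If $p_j>\alpha$, stop. Otherwise declare $j$ and add to $P$ a set of markers containing $j$, which may be chosen from the data. Return to step 2 unless $P=\Lambda$.

### 2.3 Testing Framework

Let $Z$ be a matrix of background measurements, including the sporadic alterations. Its rows are independent, and row $i$ is a stretch of a stationary sequence. Let $\beta_i(h)$ be the $\beta$-mixing coefficient of that sequence. This is the total variation distance between the joint law of $(Z_{ij})_{j\le0}$ and $(Z_{ij})_{j\ge h}$ and the product of their laws.

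Let $H$ be a nonrandom set of aberrant markers. We assume that
$$
X_{ij}=Z_{ij}\ \text{ for } j\notin H,\qquad f_{iv}(X_{ij})\ge f_{iv}(Z_{ij})\ \text{ for } j\in H \text{ and all } i,v. \tag{2.1}
$$
Thus aberrations raise the scores. Apart from this they are arbitrary, and they may depend on $Z$ and on one another. The *familywise error rate* (FWER) is the probability that a marker outside $H$ is declared. When $H=\emptyset$ it is the type I error rate.

Let $A$ be a nonrandom set that contains $P$ for as long as only aberrant markers have been declared. For example, if peeling removes markers within distance $r$ of the declared one, $A$ can be the $r$-neighborhood of $H$. For the single-step procedure we take $A=\emptyset$, whatever the size of $H$.

### 2.4 Principal Result

**Theorem 1.** *Let $\ell$ be a positive integer, and set*
$$
\varepsilon=\frac{\max(\ell,|A|)}{m},\qquad B=\sum_{i=1}^n\beta_i(\ell).
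$$
*For all $n$, $m$, $N$ and $\alpha\in(0,1)$, both procedures satisfy*
$$
\mathrm{FWER}\ \le\ \alpha+C\Big(\min\{n\varepsilon,\ \varepsilon^{1/3}\log M\}+B\Big)^{1/2},
$$
*where $C$ is an absolute constant.*

The $p$-value of Walter et al. (2014), which does not add one to the count, obeys the same bound with an extra $1/(N+1)$. Suitable choices of $\ell$ give the following.

**Corollary 1.** *Let $m\to\infty$, with $V$ bounded by a power of $m$ and $|A|=o(m/\log^3m)$. Then $\limsup\mathrm{FWER}\le\alpha$ in each of these cases, where $c,\gamma>0$ are fixed.*

*(a) The number of rows and their laws are fixed, and each $\beta_i(h)\to0$, however slowly.*

*(b) $\beta_i(h)\le ch^{-\gamma}$ for all $i,h$, and $n=o\big((m/\log^3m)^\gamma\big)$.*

*(c) $\beta_i(h)\le ce^{-\gamma h}$ for all $i,h$, and $\log n=o(m/\log^3m)$.*

Case (a) includes all functions of stationary, irreducible, aperiodic countable Markov chains, even those with forbidden transitions (Bradley 2005).

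The next result is a matching lower bound on the rejection probability. When $H=\emptyset$, write
$$
p(Z)=\mathbb P\big(T(\sigma_uZ)\ge T(Z)\mid Z\big)
$$
for the $p$-value with $N=\infty$. Let $p^>(Z)$ be the same quantity with strict inequality.

**Theorem 2.** *For every $\ell\geq 1$ and $\alpha\in(0,1)$, with $B$ as above,*
$$
\mathbb P\big(p^>(Z)\le\alpha\big)\ \ge\ \alpha-C\Big(\min\big\{n\ell/m+B,\ \ (\ell^2/m)^{1/3}\log M+mB\big\}\Big)^{1/2}.
$$

So if ties have vanishing probability, $p(Z)$ is asymptotically uniform in case (a). The same holds in case (c) when $\log n=o\big((m/\log^3m)^{1/2}\big)$.

Other work on shift tests concerns mainly two series. Harris (2020) and Yuan and Shou (2024) obtain validity under stationarity alone, by truncating the series and roughly doubling the $p$-value. Mrkvička et al. (2021) and Wi et al. (2026) study variance-corrected shifts of two random fields. Barber and Pananjady (2025) and Jiang et al. (2026) use approximate cyclic invariance of one sequence for predictive inference. Gaussian approximations for maxima of sums (Chernozhukov et al. 2017) need moment conditions and many comparable summands, whereas Theorem 1 allows a single sample to dominate. The standard argument for step-down tests (Romano and Wolf 2005) needs critical values that decrease as hypotheses are rejected, and peeling does not guarantee this.

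### 2.5 Limits of the Procedure

**Theorem 3.** *Let $T$ be the maximum column sum, and let $H=\emptyset$.*

*(a) For every $\delta>0$ there is an integer $D$ with the following property. If $\beta^*$ is nonincreasing, $n\ge2$ and $n\beta^*(Dm)\ge D$, then there are i.i.d. finite-state Markov rows with $\beta_i\le\beta^*$ and $\mathbb P(p(Z)\le1/m)\ge1-\delta$.*

*(b) For every $n\ge2$ there is a bounded stationary ergodic sequence such that, when the rows are independent copies of it, $p(Z)\to0$ in probability along a subsequence of values of $m$.*

By (a), the worst-case type I error tends to one in Corollary 1(b) if $n/m^\gamma\to\infty$, and in Corollary 1(c) if $(\log n)/m\to\infty$. The ranges in the corollary are therefore sharp up to powers of $\log m$. Part (b) answers the first question of the Introduction in the negative.

## 3 Application to Genomic Data

### 3.1 Peeling

A strong aberration inflates the reference distribution and can hide a weaker one. For bounded data, such as methylation proportions or copy number calls, peeling removes this effect. Define
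$$
Q_P(t)=\mathbb P\big(T(\sigma_u(X^P))\ge t\mid X\big),\qquad Q^0(t)=\mathbb P\big(T(\sigma_uZ)\ge t\mid Z\big),\qquad t_P=\max_{j\notin P}s_j(X).
$$
Then $Q_P(t_P)$ is the $p$-value in step 2 with $N=\infty$. The quantity $Q^0(t_P)$ is the $p$-value that an oracle would compute from the unobserved, aberration-free matrix.

**Theorem 4.** *Let $T$ be the maximum column sum, and let $X$ and $Z$ have entries in $[0,1]$. Let $\tau^2=\sum_i\operatorname{Var}(Z_{i0})$ and $\varepsilon\ge\max(\ell,|H|)/m$. Then*
$$
\mathbb E\max_{|P|\le\varepsilon m}\big|Q_P(t_P)-Q^0(t_P)\big|\ \le\ C\Big(\varepsilon^{1/3}\log m+\frac{(\log m)^{3/2}}{\tau}+B\Big).
$$

The bound holds for all steps at once, and it does not depend on the heights of the peaks.

### 3.2 Copy Number and Methylation Statistics

Scores $f(x)=xI(x>\theta)$ with $\theta\ge0$ give a statistic of the kind used in GISTIC (Beroukhim et al. 2007). Scores $f_{iv}(x)=I(x>\theta_v)$, with $g_v$ standardizing the counts, give higher criticism over a grid of thresholds.

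Multiscale scans are obtained by letting $X_{ij}$ be the vector of window averages starting at $j$, computed before shifting. Windows of width at most $r$ increase $\ell$ by at most $r$.

### 3.3 Chromosomes and Spatial Data

Theorem 1 extends to two further designs, as we verify after Lemma 1.

First, suppose that each row consists of $c$ independent chromosomes of length at least $2\ell$, all stretches of that row's stationary process. The theorem then holds with $\varepsilon=\max(c\ell,|A|)/m$ and with $cB$ in place of $B$.

Second, suppose that each sample is a stationary random field on a box with sides $m_1,\dots,m_d$ and $m$ sites, shifted toroidally as in Lotwick and Silverman (1982). Let $\beta_i(\ell)$ be the largest $\beta$-mixing coefficient between two subsets of the box at sup-norm distance at least $\ell$. The theorem then holds with $\varepsilon=\max(\sum_e\ell/m_e,\ |A|/m)$ and a constant depending on $d$.

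## 4 Proof of Theorem 1

We construct a matrix $R$ that is exactly exchangeable with $Z$ and that agrees with a rotation of $Z$ in most rows of almost every column. The disagreements change the relevant sum only slightly. An anti-concentration bound then shows that they rarely change the outcome of the comparison with $T(Z)$.

In this section $\Lambda$ may be any abelian group of order $m$, and $L=\log M$. We assume that $1/m\le\varepsilon\le1/8$ and $|A|\le\varepsilon m$, since the bounds are trivial for larger $\varepsilon$.

For $\Gamma\subseteq\Lambda$ let $\Gamma_k=\{j\in\Gamma:j+k\in\Gamma\}$. Let $b_1,\dots,b_n$ be nonnegative numbers with sum $b$.

**Definition.** A set $\Gamma$ is a *core* if $|\Gamma|\ge(1-\varepsilon)m$ and, for all $i$ and $k$, the laws of $(Z_{ij})_{j\in\Gamma_k}$ and $(Z_{i,j+k})_{j\in\Gamma_k}$ are within $b_i$ in total variation.

Besides independence of the rows, we use only two conditions.

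* **(C1)** $\Lambda$ is a union of $q$ cores.
* **(C2)** The entries of row $i$ have a common law $F_i$. For all but at most $2\varepsilon m$ exceptional values of $k$, the law of $(Z_{ij},Z_{i,j+k})$ is within $b_i$ of $F_i\otimes F_i$ for all $i,j$.

Constants $C$ depend only on $q$ and may change from line to line.

**Lemma 1.** *In the setting of Theorem 1, (C1) and (C2) hold with $q=2$ and $b_i=2\beta_i(\ell)$.*

*Proof.* Let $\Gamma$ omit the last $\ell$ markers, or the first $\ell$. Then $\Gamma_k$ consists of at most two intervals, separated by at least $\ell$ markers both before and after the shift. Both laws in the definition are therefore within $\beta_i(\ell)$ of the same product law. This is the observation in Proposition 1 of Barber and Pananjady (2025). In (C2), the exceptional $k$ are those at cyclic distance less than $\ell$ from zero. ∎

For chromosomes, omit the last $\ell$ markers of every chromosome, or the first $\ell$. Then $\Gamma_k$ consists of at most $2c$ separated intervals, each within one chromosome before and after the shift. So $q=2$ and $b_i=4c\beta_i(\ell)$ suffice. For fields, take products of one-dimensional cores. Then $\Gamma_k$ consists of at most $2^d$ separated boxes, so $q=2^d$ and $b_i=2^{d+1}\beta_i(\ell)$ suffice. In both cases (C2) follows as before.

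From now on, fix a core $\Gamma$.

**Lemma 2.** *Let $j^*$ maximize $s_j(Z)$, with ties broken uniformly at random. Under (C1), $\mathbb P(j^*\notin\Gamma)\le q(3\varepsilon+b)$.*

*Proof.* Break ties using i.i.d. uniform variables attached to the markers, and write $j(D)$ for the maximizer over a set $D$. Let $\Gamma'$ be a core of the cover, $j'=j(\Gamma')$ and $E=\Gamma'\setminus\Gamma$. It suffices to show that $\mathbb P(j'\in E)\le3\varepsilon+b$.

Let $k$ be uniform on $\Lambda$ and independent of everything else. Each of the events $j(\Gamma'_k)\ne j'$ and $j(\Gamma'_{-k})\ne j'$ has probability at most $\varepsilon$. Since $\Gamma'_k+k=\Gamma'_{-k}$, the laws of $j(\Gamma'_k)+k$ and $j(\Gamma'_{-k})$ are within $b$ for each fixed $k$. Hence
$$
\mathbb P(j'\in E)\le\varepsilon+b+\mathbb P\big(j(\Gamma'_{-k})\in E+k\big)\le2\varepsilon+b+\mathbb P(j'-k\in E)\le3\varepsilon+b.\qquad∎
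$$

### 4.1 An Exchangeable Copy

The construction follows the parallel method of Besag and Clifford (1989). For each $i$ and $k$, take a maximal coupling on $\Gamma_k$ and extend it by regular conditional distributions. This gives two copies $w$ and $z$ of row $i$ such that $z_j=w_{j+k}$ for all $j\in\Gamma_k$, except with probability $b_i$. Let $\Pi_{ik}(w,\cdot)$ be the conditional law of $z$ given $w$.

Independently for each $i$, draw $W_i$ from the law of row $i$. Given $W_i$, draw three independent pairs $(k_i^r,Z_i^r)$, $r=0,1,2$, with $k_i^r$ uniform and $Z_i^r$ drawn from $\Pi_{ik_i^r}(W_i,\cdot)$. Write $Z=Z^0$, $R=Z^1$ and $R'=Z^2$.

Let $P$ be a random subset of $A$ having any prescribed joint law with $Z$. Draw it from its conditional law given $Z$, and then draw the indices $J$. Put
$$
u=k^1-k^0,\qquad Y=\sigma_u(Z^P),\qquad \mathcal G=\sigma(W,k^0,Z,P).
$$
The construction has the following properties.

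* **(P1)** Each of $W,Z,R,R'$, taken singly, has the background law and is independent of $(k^0,k^1,k^2)$.
* **(P2)** Given $W$, the matrices $Z,R,R'$ are i.i.d. with independent rows. The law of $(k^1,R,R')$ given $\mathcal G$ is the same as its law given $W$. In particular, $u$ is uniform and independent of $\mathcal G$.

Define the indicator of a *masked* entry by
$$
I_{ij}=I\big(j+k_i^1\notin\Gamma\ \text{ or }\ j+u_i\notin\Gamma\ \text{ or }\ j+u_i\in A\big).
$$
It depends only on $(k_i^0,k_i^1)$, and $\mathbb P(I_{ij}=1)\le3\varepsilon$. Outside an event of probability $2b$, the couplings for $r=0,1$ succeed in every row. Then $R_{ij}=W_{i,j+k_i^1}=Z_{i,j+u_i}=Y_{ij}$ whenever $j\in\Gamma$ and $I_{ij}=0$. Consequently,
$$
S_{jv}(R)-S_{jv}(Y)=\sum_iI_{ij}\big(f_{iv}(R_{ij})-f_{iv}(Y_{ij})\big)\qquad\text{for all } j\in\Gamma \text{ and all } v. \tag{4.1}
$$

### 4.2 The Effect of the Masked Entries

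Fix $K$ with $L\le K\le1/\varepsilon$. Let $\psi_a(x)=\min(1,x^2/a^2)$ for $a>0$, and let $\psi_0(x)=I(x\ne0)$. Let $\xi_{iv}$ and $\xi'_{iv}$ be independent copies of $f_{iv}(Z_{i0})$. The function
$$
\Phi_v(a)=\sum_i\mathbb E\,\psi_a(\xi_{iv}-\xi'_{iv})
$$
is continuous on $[0,\infty)$ and decreases to zero. Set $a_v=0$ if $\Phi_v(0)\le K$. Otherwise choose $a_v>0$ with $\Phi_v(a_v)=K$.

By Fubini's theorem there are constants $c_{iv}$ with $\mathbb E\psi_{a_v}(\xi_{iv}-c_{iv})\le\mathbb E\psi_{a_v}(\xi_{iv}-\xi'_{iv})$. We subtract these from the scores and absorb their sum into $g_v$, which leaves every $s_j$ unchanged.

Call an entry $x$ in row $i$ *large* for $v$ if $|f_{iv}(x)|>a_v$. Let $\bar f_{iv}=f_{iv}\,I(|f_{iv}|\le a_v)$. Then
$$
\sum_i\mathbb P(Z_{i0}\text{ is large for }v)\le K,\qquad \sum_i\mathbb E\,\bar f_{iv}(Z_{i0})^2\le Ka_v^2. \tag{4.2}
$$
If no masked entry of $R$ or $Y$ in column $j$ is large for $v$, the right side of (4.1) equals $\Delta^1_{jv}+\Delta^2_{jv}$, where
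$$
\Delta^1_{jv}=\sum_iI_{ij}\big(\bar f_{iv}(R_{ij})-\bar f_{iv}(Z_{i,j+u_i})\big),\qquad
\Delta^2_{jv}=\sum_i\big(\bar f_{iv}(Z_{i,j+u_i})-\bar f_{iv}(Y_{ij})\big).
$$
Here we have used that the $i$th term of $\Delta^2_{jv}$ vanishes unless $j+u_i\in P$, in which case $I_{ij}=1$.

We use Bernstein's inequality in the following form. A sum of independent terms bounded by $2a$, with total second moment at most $s^2$, is within $C(s\sqrt L+aL)$ of its mean except with probability $M^{-2}$.

Let $U_{jv}=\sum_i\bar f_{iv}(Z_{ij})$. By (4.2) and $K\ge L$, the event $\mathcal E$ that
$$
|U_{jv}-\mathbb EU_{jv}|\le Ca_v\sqrt{KL}\quad\text{and}\quad\sum_i\bar f_{iv}(Z_{ij})^2\le Ca_v^2K\qquad\text{for all } j,v \tag{4.3}
$$
has probability at least $1-2/M$.

**Lemma 3.** *(a) With probability at least $1-1/M$, $|\Delta^1_{jv}|\le Ca_vL$ for all $j,v$.*

*(b) For each value of $Z$ in $\mathcal E$ and each set $P$ with $|P|\le\varepsilon m$, the conditional probability that $|\Delta^2_{jv}|\le Ca_vL$ for all $j,v$ is at least $1-1/M$.*

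*Proof.* (a) The terms of $\Delta^1_{jv}$ are independent and bounded by $2a_v$. Given the shifts, $R_{ij}$ and $Z_{i,j+u_i}$ both have law $F_i$, by (P1). So the terms have mean zero and total second moment at most $12\varepsilon Ka_v^2\le12a_v^2$. Apply Bernstein's inequality and a union bound.

(b) Given $Z$ and $P$, the terms of $\Delta^2_{jv}$ are independent and bounded by $2a_v$. We may assume that $P\ne\emptyset$. The conditional mean of the sum is
$$
\frac{|P|}{m}\Big(\frac1{|P|}\sum_{j'\in P}U_{j'v}-\frac1{m-|P|}\sum_{j'\notin P}U_{j'v}\Big).
$$
All the $U_{j'v}$ have the same expectation. By (4.3), this mean is therefore at most $C\varepsilon a_v\sqrt{KL}\le Ca_v$ in absolute value. The total second moment is at most $4\varepsilon\max_{j'}\sum_i\bar f_{iv}(Z_{ij'})^2\le Ca_v^2$. Conclude as in (a). ∎

Large entries cannot be excluded from all columns at once. They can be excluded from any column chosen without knowledge of the shifts.

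**Lemma 4.** *Let $O=(O_1,\dots,O_n)$ be generated before $J$. Suppose that the tuples $(O_i,Z_i,R_i,k_i^0,k_i^1)$ are independent over $i$, and that $O_i$ is independent of $(k_i^0,k_i^1)$. Let $\omega=(j,v)$ be a function of $O$. The probability that some masked entry of $R$ or $Y$ in column $j$ is large for $v$ is at most $C\varepsilon K$.*

*Proof.* Let $\phi_{iv}$ be the fraction of entries in row $i$ of $Z$ that are large for $v$. For a fixed $w=(j,v)$ put
$$
\chi_{iw}=I_{ij}\big[I(R_{ij}\text{ is large})+I(Z_{i,j+u_i}\text{ is large})+2\phi_{iv}\big].
$$
Given everything except $J$, a resampled entry of row $i$ is large with probability at most $2\phi_{iv}$, because $|P|\le m/2$. The probability in the lemma is therefore at most $\mathbb E\sum_i\chi_{i\omega}$.

Let $h_{iw}=\mathbb E(\chi_{iw}\mid O_i)=\mathbb E(\chi_{iw}\mid O)$. These variables are independent over $i$ and lie in $[0,12\varepsilon]$. By (P1) and (4.2), $\sum_i\mathbb Eh_{iw}\le12\varepsilon K$.

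Since $e^x\le1+(e-1)x$ on $[0,1]$, we have $\mathbb E\exp\big(\sum_ih_{iw}/(12\varepsilon)\big)\le e^{(e-1)K}$. Summing over $w$ and applying Jensen's inequality gives
$$
\mathbb E\sum_i\chi_{i\omega}=\mathbb E\sum_ih_{i\omega}\le\mathbb E\max_w\sum_ih_{iw}\le12\varepsilon\big((e-1)K+L\big).\qquad∎
$$

### 4.3 Anti-Concentration

For real $\lambda$ define
$$
T^\lambda(x)=\max_{j\in\Gamma,\ v}\,g_v\big(S_{jv}(x)+\lambda a_v\big).
$$
We use the following theorem of Kane (2014, Corollary 4).

> Let $x$ be uniform on $\{-1,1\}^n$, and obtain $y$ by changing each sign independently with probability $\delta$. For any intersection of at most $M\ge2$ halfspaces, the probability that it contains exactly one of $x$ and $y$ is at most $C\sqrt{\delta\log M}$.

O'Donnell, Servedio and Tan (2022) used Kane's method to prove a Littlewood–Offord inequality for polytopes on the cube. The next lemma is a counterpart for arbitrary summands and a random threshold. Its proof uses only the hypotheses stated, and $\Gamma$ may be any set of markers.

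**Lemma 5.** *Suppose that the pairs of rows $(R_i,R_i')$ are independent over $i$, and that given $\mathcal G$ the matrices $R$ and $R'$ are i.i.d. with independent rows. Suppose also that*
$$
\sum_i\mathbb E\,\psi_{a_v}\big(f_{iv}(R'_{ij})-f_{iv}(R_{ij})\big)\ge K/4\qquad\text{whenever } j\in\Gamma,\ a_v>0. \tag{4.4}
$$
*Then for every $\mathcal G$-measurable $t$ and all $\lambda<\lambda'$,*
$$
\mathbb P\big(T^\lambda(R)<t\le T^{\lambda'}(R)\big)\le C(1+\lambda'-\lambda)\sqrt{L/K}.
$$
*The same bound holds for the event $T^\lambda(R)\le t<T^{\lambda'}(R)$.*

*Proof.* The two versions have the same proof, so we treat the first. By subdividing $[\lambda,\lambda']$ we may assume that $\lambda'=\lambda+1/4$. Call the event $E$.

Let $\delta=1/K$. Let $G$ contain each row index independently with probability $\delta$, independently of everything else. Form $R^G$ from $R$ by replacing the rows in $G$ with those of $R'$.

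*Step 1: replacing these rows rarely moves the statistic across $t$.* For $x\in\{-1,1\}^n$, let $R(x)$ have $i$th row $R_i$ or $R'_i$ according to the sign of $x_i$. Let $x$ be uniform, and let $y$ differ from $x$ exactly on $G$. Given $\mathcal G$, the pair $(R(x),R(y))$ has the law of $(R,R^G)$.

Given also $R$ and $R'$, each $S_{jv}(R(x))$ is affine in $x$. As $g_v$ is monotone, $\{x:T^\lambda(R(x))<t\}$ is an intersection of at most $M$ halfspaces. Kane's theorem gives
$$
\mathbb P\big(T^\lambda(R)<t\le T^\lambda(R^G)\big)\le C\sqrt{\delta L}. \tag{4.5}
$$

*Step 2: it often raises any fixed sum.* For $w=(j,v)$ with $j\in\Gamma$ and $a_v>0$, let $D_w=S_{jv}(R^G)-S_{jv}(R)$. This is a sum of independent symmetric terms $d_i$.

By (4.4), $\Sigma=\sum_i\psi_{a_v}(d_i)$ has mean at least $1/4$. Hence $\mathbb E\Sigma^2\le\mathbb E\Sigma+(\mathbb E\Sigma)^2\le5(\mathbb E\Sigma)^2$. By the Paley–Zygmund inequality, $\sum_id_i^2\ge a_v^2\Sigma\ge a_v^2/8$ with probability at least $1/20$.

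Given the $|d_i|$, the same inequality for random signs yields $D_w^2\ge\frac12\sum_id_i^2$ with probability at least $1/12$. By symmetry,
$$
\mathbb P(D_w\ge a_v/4)\ge1/480. \tag{4.6}
$$

*Step 3: this remains true for a sum selected using the data.* On $E$, let $\omega=(j,v)$ be the first pair with $j\in\Gamma$ and $g_v(S_{jv}(R)+\lambda'a_v)\ge t$. Necessarily $a_v>0$. Off $E$, put $\omega=0$. If $E$ occurs and $D_\omega\ge a_v/4$, then the event in (4.5) occurs.

Write $\rho_i=(R_i,R'_i)$, and let $\mathcal I$ denote mutual information. We use a standard argument of Shearer type. The $\rho_i$ are independent, so for every fixed set $G$,
$$
\mathcal I(\omega;\rho_G)=\sum_{i\in G}\mathcal I\big(\omega;\rho_i\mid\rho_{i'},\ i'\in G,\ i'<i\big)\le\sum_{i\in G}\mathcal I\big(\omega;\rho_i\mid\rho_1,\dots,\rho_{i-1}\big).
$$
Since $G$ is independent of $(\omega,\rho)$, averaging over $G$ gives
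$$
\mathcal I\big(\omega;(G,\rho_G)\big)\le\delta\,\mathcal I(\omega;\rho)\le\delta\log(M+1)\le2\delta L.
$$
By Pinsker's inequality, the joint law of $\omega$ and $(G,\rho_G)$ is within $\sqrt{\delta L}$ of the product of its marginals. Each $D_w$ is a function of $(G,\rho_G)$. So (4.6) shows that the left side of (4.5) is at least $\mathbb P(E)/480-\sqrt{\delta L}$, and the lemma follows. ∎

The matrices of Section 4.1 satisfy (4.4) when $b\le1/6$. Indeed, with probability at least $1-4\varepsilon$, both $j+k_i^1$ and $j+k_i^2$ lie in $\Gamma$ and their difference is not exceptional. Given such shifts, $(R_{ij},R'_{ij})$ equals $(W_{i,j+k_i^1},W_{i,j+k_i^2})$ except with probability $2b_i$. Its law is then within $3b_i$ of $F_i\otimes F_i$. The left side of (4.4) is therefore at least $(1-4\varepsilon)(K-3b)\ge K/4$.

### 4.4 Completion of the Proof

**Theorem 5.** *Assume (C1) and (C2). Let $P$ be any random subset of $A$, and let $p_P=\mathbb P\big(T(\sigma_u(Z^P))\ge T(Z)\mid Z,P\big)$. Then for all $x\in[0,1]$,*
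$$
\mathbb P(p_P\le x)\le x+C\big(\min\{n\varepsilon,\varepsilon^{1/3}L\}+b\big)^{1/2}.
$$

*Proof.* Put $t=T^0(Z)$ and $p^*=\mathbb P(T^0(R)\ge t\mid\mathcal G)$. By (P2), $p^*$ is the tail function of the conditional law of $t$ given $W$, evaluated at $t$. Hence $\mathbb P(p^*\le x)\le x$ for all $x$.

Also by (P2), $p_P=\mathbb P(T(Y)\ge T(Z)\mid\mathcal G)$. It follows that
$$
\mathbb E(p^*-p_P)_+\le\eta:=\mathbb P\big(T^0(R)\ge t,\ T(Y)<T(Z)\big).
$$
Markov's inequality now gives
$$
\mathbb P(p_P\le x)\le\mathbb P(p^*\le x+\sqrt\eta)+\sqrt\eta\le x+2\sqrt\eta.
$$
It remains to bound $\eta$. Outside an event of probability $C(\varepsilon+b)$, both (4.1) and $T(Z)=t$ hold, the latter by Lemma 2.

For the first bound, let $j\in\Gamma$ attain $T^0(R)$. By (P1), column $j$ has no masked entry except with probability $3n\varepsilon$. In that case (4.1) gives $T(Y)\ge T^0(R)$. Thus $\eta\le C(n\varepsilon+b)$.

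For the second bound we may assume that $\varepsilon^{1/3}L\le1$ and $b\le1/6$. Take $K=L\varepsilon^{-2/3}$, which lies between $L$ and $1/\varepsilon$. Let $\lambda=C_1L$, where $C_1$ is the sum of the two constants in Lemma 3, and let $\omega$ attain $T^{-\lambda}(R)$.

Apply Lemma 3, and apply Lemma 4 with $O=R$. Outside a further event of probability $C\varepsilon K$, they give $S_\omega(Y)\ge S_\omega(R)-\lambda a_v$, and hence $T(Y)\ge T^{-\lambda}(R)$. By Lemma 5,
$$
\eta\le C(\varepsilon K+b)+\mathbb P\big(T^{-\lambda}(R)<t\le T^0(R)\big)\le C\big(\varepsilon K+b+L\sqrt{L/K}\big)\le C(\varepsilon^{1/3}L+b).\qquad∎
$$

**Proof of Theorem 1.** In the procedure with peeling, consider the first step at which the candidate $j$ lies outside $H$. Let $P$ be the peeled set at that step, and let $P=\emptyset$ if there is no such step. Then $P\subseteq A$. An error occurs only if this candidate is declared, and the copies used to test it are fresh.

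By (2.1), $s_j(X)=s_j(Z)\le T(Z)$ and $T(\sigma_u(X^P))\ge T(\sigma_u(Z^P))$. Given $X$, $Z$ and the earlier steps, the count in $p_j$ is therefore binomial with success probability at least $p_P$.

Let $\kappa=\lfloor\alpha(N+1)\rfloor$. If $\kappa=0$, nothing is declared. Otherwise let $\Theta$ be the $\kappa$th smallest of $N$ independent uniform variables, independent of the data. A binomial$(N,x)$ variable is less than $\kappa$ with probability $\mathbb P(\Theta>x)$. Hence $\mathrm{FWER}\le\mathbb P(p_P\le\Theta)$. Since $\mathbb E\Theta=\kappa/(N+1)\le\alpha$, the result follows from Lemma 1 and Theorem 5.

For the single-step procedure, an error implies that fewer than $\kappa$ copies have $T\ge T(Z)$. The same argument applies with $P=\emptyset$. ∎

## 5 Discussion

For maxima of sums, cyclic shift testing controls the familywise error rate under mixing alone, for essentially every sample size at which the mixing rate could guarantee it. Control persists through adaptive peeling of a small part of the genome.

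The results have limitations. We have not computed the constant in Theorem 1, and we do not expect its exponents to be optimal, so the bound is not a numerical guarantee for a particular dataset. Our peeling step resamples entries, whereas that of Walter et al. (2011) rescales them. We have not analyzed recomputation of the null distribution after rescaling. Aberrations that lower the scores are excluded by (2.1). Finally, when $n$ grows, Theorem 2 requires faster mixing than Theorem 1, and we do not know whether this is necessary.

## 6 Appendix

### Proof of Theorem 2

Use the construction of Section 4.1 with $A=P=\emptyset$ and $\varepsilon=\ell/m$. Let $t=T^0(Z)$ and $p^{**}=\mathbb P(T^0(R)>t\mid\mathcal G)$. By (P2), $\mathbb P(p^{**}\le x)\ge x$ for $x\in[0,1]$. As $T(Z)\ge t$,
$$
\mathbb E(p^>-p^{**})_+\le\eta':=\mathbb P\big(T(Y)>t\ge T^0(R)\big).
$$
Markov's inequality gives $\mathbb P(p^>\le\alpha)\ge\alpha-2\sqrt{\eta'}$.

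Let $j^\circ$ maximize $s_j(Y)$, with ties broken at random. The law of $Y$ is invariant under a common shift, so $j^\circ$ is uniform and $\mathbb P(j^\circ\notin\Gamma)\le\varepsilon$.

*First bound.* Since $k^1$ is independent of $(Z,u)$, we have $\mathbb P(j^\circ+k_i^1\notin\Gamma)\le\varepsilon$. Next, $j^\circ+u_i$ is the maximizer for the matrix in which row $i$ is unshifted and each other row $i'$ is shifted by $u_{i'}-u_i$. These other rows are independent and have shift-invariant laws. So (C1) holds for this matrix with $b$ replaced by $b_i$, and Lemma 2 gives $\mathbb P(j^\circ+u_i\notin\Gamma)\le2(3\varepsilon+b_i)$.

Summing over $i$ shows that column $j^\circ$ has no masked entry except with probability $C(n\varepsilon+b)$. When there is none, (4.1) gives $T^0(R)\ge T(Y)$. Thus $\eta'\le C(n\varepsilon+B)$.

*Second bound.* We may assume that $(\ell\varepsilon)^{1/3}L+mB$ is small. Take $K=L(\ell\varepsilon)^{-2/3}$.

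Split $\Gamma=\{0,\dots,m-\ell-1\}$ into its $\ell$ residue classes modulo $\ell$. Markers in one class are at cyclic distance at least $\ell$ from each other. Given the shifts, the entries of row $i$ of $Y$ in a class of size $r$ are therefore within $r\beta_i(\ell)$ in total variation of i.i.d. variables with law $F_i$.

Couple these entries, row by row, to such variables $O_i$, which are then independent of the shifts. Over all classes and rows, these couplings fail with probability at most $mB$.

For each class, apply Lemma 4 to the pair $(j,v)$ that maximizes $g_v(S_{jv}(O))$ within the class. When the couplings succeed and $j^\circ\in\Gamma$, one of these $\ell$ pairs attains $T(Y)$. By (4.1) and Lemma 3, $T^\lambda(R)\ge T(Y)$ with $\lambda=C_1L$, except with probability $C(\ell\varepsilon K+mB)$. Lemma 5 now gives
$$
\eta'\le C\big(\ell\varepsilon K+mB+L\sqrt{L/K}\big)\le C\big((\ell^2/m)^{1/3}L+mB\big).\qquad∎
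$$

### Proof of Theorem 3

Both examples push the maximum to the end of the window. Samorodnitsky and Shen (2013) study this behavior of stationary processes.

Take i.i.d. trials indexed by the integers, with success probability $\pi$. Let $j_0$ be the last success at or before $j$. Set $\zeta_j=j-j_0+1$ if $j-j_0<d$, and $\zeta_j=0$ otherwise. We call $\zeta$ the $(\pi,d)$ *ramp process*. It is a stationary finite-state Markov chain with $\beta(h)=0$ for $h\ge d$.

Erasing the successes at times up to zero changes $(\zeta_j)_{j\ge1}$ with probability at most $d\pi$, and makes it independent of the past. Hence $\beta(h)\le2d\pi$ for all $h\ge1$.

(a) Let $D\ge4$, $d=Dm$ and $\pi=1/(\sqrt D\,nm)$. For $h\le d$ we have $\beta(h)\le2\sqrt D/n\le\beta^*(h)$.

Except with probability $2/\sqrt D$, no row has a success in $(0,m)$ or in $(-d,m-d]$. A row is then strictly increasing on $\Lambda$ if it has a success in $(m-d,0]$, and is zero otherwise.

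Split the rows into two groups, each of size at least $n/3$. A group lacks such a success with probability at most $\exp(-(D-1)/(3\sqrt D))$. For large $D$, with probability at least $1-\delta$, every row is therefore increasing or zero and at least two are increasing. In that case $T(\sigma_uZ)\ge T(Z)$ only if all increasing rows receive the same shift. Thus $p(Z)\le1/m$.

(b) Let each row be $\sum_{r\ge1}c_r\zeta^{(r)}$, where the $\zeta^{(r)}$ are independent $(\pi_r,d_r)$ ramp processes, $c_1=1$ and $c_{r+1}=c_r/(4nd_{r+1})$. This sequence is bounded. It is a stationary function of an i.i.d. sequence, and so it is ergodic. By the choice of the $c_r$, column sums are ordered lexicographically by the vectors $\big(\sum_i\zeta^{(r)}_{ij}\big)_{r\ge1}$.

We choose the parameters inductively. Call marker $j$ *saturated* if $\zeta^{(r')}_{ij}=d_{r'}$ for all $i$ and all $r'<r$. This event has positive probability. By ergodicity there is a multiple $m_r>m_{r-1}$ of $r$ such that, with probability at least $1-1/r$, one of the last $m_r/r$ markers in a window of length $m_r$ is saturated. Next take $\pi_r$ small and then $d_r$ large, so that with probability at least $1-1/r$ all $n$ rows of $\zeta^{(r)}$ increase in unit steps across the window.

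Suppose that both events occur. A shifted column whose sum is at least $T(Z)$ must be saturated, and its level-$r$ sum must be at least that of the saturated marker just found. Each row must then contribute one of its last $nm_r/r$ entries. This confines $u_1-u_2$ to at most $2nm_r/r$ values. Hence $p(Z)\le2n/r$ with probability at least $1-2/r$ when $m=m_r$. ∎

### Proof of Theorem 4

We may assume that the bound is small and that $\varepsilon\le1/8$. Take $K=\min(L\varepsilon^{-2/3},\tau^2)$, so that $L\le K\le1/\varepsilon$. In Section 4.2 we may then take $a=\tau\sqrt{2/K}>1$ and center each score at its mean. No entry is large, and we work with the centered column sums $S_j$.

Let $h=\tau\sqrt L$, and note that $aL\le Ch$ and $\varepsilon h\le a$. Fix $(X,Z)$ with $Z$ in $\mathcal E$, so that $|S_j(Z)|\le Ch$ for all $j$. Fix $P$ with $|P|\le\varepsilon m$. Except with conditional probability $C/m$, the following three statements hold.

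1. $|T(\sigma_u(Z^P))-T(\sigma_uZ)|\le CaL$, by Lemma 3(b).
2. $T(\sigma_uZ)\le Ch$, by (4.3) and Bernstein's inequality.
3. For all $j$, $\ 0\le S_j(\sigma_u(X^P))-S_j(\sigma_u(Z^P))\le4\varepsilon(t_P+Ch)+CL$.

To see the third, note that the difference is a sum of independent terms in $[0,1]$. Its mean is the average of $S_{j'}(X)-S_{j'}(Z)$ over $j'\notin P$. At most $\varepsilon m$ of these values are nonzero, and each is at most $t_P+Ch$. The mean is thus at most $2\varepsilon(t_P+Ch)$, and Chernoff's bound applies.

Together these statements give
$$
|T(\sigma_u(X^P))-T(\sigma_uZ)|\le4\varepsilon\max(t_P,0)+CaL.
$$
If $t_P>C'h$ for a sufficiently large constant $C'$, both maxima are below $t_P$, so both $p$-values are at most $C/m$. Otherwise the two maxima differ by at most $CaL$. In either case,
$$
|Q_P(t_P)-Q^0(t_P)|\le\frac Cm+\max_x\mathbb P\big(|T(\sigma_uZ)-x|\le CaL\mid Z\big).
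$$
The right side does not depend on $P$.

Apply Lemma 5 with $\Gamma=\Lambda$ and $\mathcal G=\sigma(Z)$. Take $R$ and $R'$ to be two independent rotations of $Z$, and take $t$ to be a measurable choice of the maximizing $x$. Condition (4.4) holds by (C2), since $(1-2\varepsilon)(K-b)\ge K/4$. The last term therefore has expectation at most
$$
CL\sqrt{L/K}\le C\big(\varepsilon^{1/3}L+L^{3/2}/\tau\big).
$$
Adding $\mathbb P(\mathcal E^c)\le2/m$ completes the proof. ∎
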